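\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\X}{\mathcal{X}}
\newcommand{\x}{\mathbf{x}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sA}{\hat{\sigma}^A_n}
\newcommand{\sD}{\hat{\sigma}^D_n}
\newcommand{\he}{\hat{e}_n}

\title{A Short Proof of the Error Exponent in\\
Nonzero-sum Adversarial Hypothesis Testing Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the hypothesis testing game of Yasodharan and Loiseau, in which an
attacker pays a cost to choose the distribution of the data. Their main theorem
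says that the classification error at any Nash equilibrium decays at the Chernoff
rate between the null distribution and the cheapest attack. We give a short proof
that needs neither the form of the equilibrium strategies nor their convergence.
It rests on the fact that the attacker's expected excess cost is at most the
classification error. The same argument removes the separation assumption from the
Neyman-Pearson version of the theorem. In the Bayesian game without that
assumption, it gives bounds on the exponent that coincide when the attack set and
the cost are convex.
\end{abstract}

\section{Introduction}

A detector used for security faces data whose distribution may have been chosen to
defeat it. Yasodharan and Loiseau~\cite{YL} model this situation as a nonzero-sum
game. A defender sees $n$ independent samples, which come either from a known
distribution $p$ or from a distribution $q$ that an attacker selects at a cost
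$c(q)$. Their main theorem says that, under a separation assumption, the error at
every equilibrium has the same exponent as in the classical test of $p$ against the
cheapest attack $q^*$.

The difficulty is the upper bound on the error. Some attacks may be much harder to
detect than $q^*$, and even an exponentially small weight on them could change the
exponent. The proof in~\cite{YL} rules this out by showing, through a chain of
lemmas, that the whole support of the attacker's strategy shrinks to $q^*$.

In this paper, we bound the contribution of such attacks by the error itself.
Normalize $c(q^*)=0$, and write $\he$ for the equilibrium error, $\bar c_n$ for the
attacker's expected cost, and $b_n$ for the optimal error in testing $p$ against
$q^*$. One deviation by each player gives, for every $\delta>0$ and all large $n$,
\[
b_n+\bar c_n\;\le\;\he\;\le\;e^{n\delta}b_n+\tfrac12\bar c_n .
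\]
Hence $b_n\le\he\le 2e^{n\delta}b_n$, and the theorem follows. Our contributions are:
\begin{enumerate}
\item We prove the main theorem of~\cite{YL}, under its original assumptions and for
all mixed equilibria (Theorem~\ref{thm:main}). The whole proof is in
Appendices~\ref{pf:cost}--\ref{pf:main}. Apart from the classical rate of $b_n$, the
only probabilistic tool is Chebyshev's inequality.
\item As a first by-product, we show that the Neyman-Pearson theorem of~\cite{YL}
holds without the separation assumption (Theorem~\ref{thm:np}).
\item As a second by-product, we bound the Bayesian exponent without the separation
assumption, and determine it under a mild condition on the cost
(Theorem~\ref{thm:general}).
\end{enumerate}

\subsection{Related Work}

The closest work is~\cite{YL}, to which the model and Theorem~\ref{thm:main} are
due; we know of no other proof of that theorem. The argument there first identifies
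the defender's equilibrium strategy as a likelihood ratio test against a mixture
(their Proposition~4.1). It shows next that the error vanishes (Lemma~4.2), that the
attacker's strategy converges weakly (Lemma~4.3, by Prohorov's theorem), and that
averaged relative entropies converge uniformly (Lemma~B.1). From these it locates
the defender's acceptance region (Lemma~4.4) and then the attacker's support
(Lemma~4.5), and it concludes with the method of types. Our proof of
Theorem~\ref{thm:main} uses none of these steps.

We do take from~\cite{YL} the choice of deviations: the attacker moves to $q^*$, and
the defender moves to a likelihood ratio test of $p$ against $q^*$ (or, in the
Neyman-Pearson game, to a ball around $p$). The inequality behind our
Lemma~\ref{lem:cost} also occurs in their lower bound, where the cost term is then
discarded. What is new is to keep this term and use it in the upper bound.

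Among other game-theoretic models, \cite{BT} treats an adversary who corrupts the
samples, and \cite{BHLP} obtains worst-case Stein and Chernoff exponents against an
adaptive adversary who pays no cost. A sequential version of the game of~\cite{YL}
is analyzed in~\cite{ZZ}, and a zero-sum sequential game with several hypotheses
in~\cite{PLT}; both construct asymptotic equilibria. Small instances of the game
of~\cite{YL} are treated numerically in~\cite{KKV}.

Our statistical tools are classical. Handling nearby alternatives by a likelihood
comparison and distant ones by a uniformly consistent test is familiar from the
theory of posterior consistency~\cite{Schwartz}. The test used for
Theorem~\ref{thm:general} is Hoeffding's~\cite{Hoeffding}.

\section{Basic Setup and Hypothesis Testing Background}

In this section, we fix notation and recall Chernoff's theorem.

Let $\X$ be an alphabet of finite size $d$, and let $M_1(\X)\subset\mathbb{R}^d$ be
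the set of distributions on it. We write $\PP_q$ and $\E_q$ when $X_1,\dots,X_n$ are
i.i.d.\ with law $q$, and $q(\x)=\prod_k q(x_k)$ for the probability of a word $\x$.
The relative entropy is $D(\mu\|\nu)=\sum_i\mu(i)\log(\mu(i)/\nu(i))$.

A decision rule is a map $\varphi:\X^n\to[0,1]$ giving the probability of raising an
alarm, and $\Phi_n$ is the set of all such rules. Fix a null distribution $p$ and a
weight $\gamma>0$. The false alarm probability, the missed detection probability and
the classification error are
\[
\alpha_n(\varphi)=\E_p[\varphi],\qquad
\beta_n(q,\varphi)=\E_q[1-\varphi],\qquad
e_n(q,\varphi)=\beta_n(q,\varphi)+\gamma\,\alpha_n(\varphi).
\]

Consider a single alternative $q^*\ne p$, with $p$ and $q^*$ of full support. Put
\[
\ell(i)=\log\frac{q^*(i)}{p(i)},\qquad M=\max_i|\ell(i)|,\qquad
S_n=\sum_{k=1}^n\ell(X_k).
\]
Minimizing word by word shows that the likelihood ratio test
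$\varphi_n^*=\mathbf 1\{S_n\ge\log\gamma\}$ is optimal:
\begin{equation}\label{eq:bayes}
b_n:=\min_{\varphi\in\Phi_n}e_n(q^*,\varphi)=e_n(q^*,\varphi_n^*)
=\sum_{\x}\min\{q^*(\x),\gamma p(\x)\}.
\end{equation}
Let $\Lambda_0(\lambda)=\log\sum_i p(i)e^{\lambda\ell(i)}$ and
$\Lambda_0^*(x)=\sup_{\lambda\in\mathbb{R}}\{\lambda x-\Lambda_0(\lambda)\}$. The
number $\Lambda_0^*(0)$ is the Chernoff information between $p$ and $q^*$, and
Chernoff's theorem (\cite{Chernoff}; see also Corollary~3.4.6 in~\cite{DZ}) states
that
\begin{equation}\label{eq:chernoff}
\lim_{n\to\infty}\frac1n\log b_n=-\Lambda_0^*(0).
\end{equation}
The proof in~\cite{YL} also relies on this textbook fact. For completeness, we
recall its proof in Appendix~\ref{pf:classical}.

\section{Hypothesis Testing Game in the Bayesian Framework}

We now recall the Bayesian game of~\cite{YL}. The Neyman-Pearson game is treated in
Appendix~\ref{app:np}, and all proofs are collected in Appendix~\ref{app:proofs}.

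\subsection{Problem Formulation}

Let $Q\subseteq M_1(\X)$ be a set of attacks and $c:Q\to\mathbb{R}_+$ a cost
function. In the game $\mathcal{G}^B(d,n)$, the attacker chooses $q\in Q$, the
defender chooses $\varphi\in\Phi_n$, and they receive
\[
u^A_n(q,\varphi)=\beta_n(q,\varphi)-c(q),\qquad u^D_n(q,\varphi)=-e_n(q,\varphi).
\]
Mixed strategies are Borel probability measures on $Q$ and on $\Phi_n$, and all the
functions above extend to them by integration. A Nash equilibrium (NE) is a pair
$(\sA,\sD)$ of mixed strategies from which neither player gains by deviating. Its
error is denoted by $\he=e_n(\sA,\sD)$.

The assumptions of~\cite{YL} are the following.
\begin{enumerate}[label=(A\arabic*)]
\item The set $Q$ is closed and does not contain $p$.
\item The distribution $p$ and all members of $Q$ have full support.
\item The cost $c$ is continuous and has exactly one minimizer, $q^*$.
\item Every $q\in Q$ satisfies $D(q\|p)>D(q\|q^*)$.
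\end{enumerate}
We call (A4) the separation assumption.

\subsection{Model Discussion}

Subtracting a constant from $c$ changes neither the equilibria nor their errors.
\emph{We therefore assume throughout that $c(q^*)=0$.}

Equilibria exist by Glicksberg's theorem, as shown in~\cite{YL}. The results below
concern arbitrary equilibria, so their proofs do not use this fact.

The formula for $\Lambda_0$ printed in~\cite{YL} has $q^*(i)/p(i)$ in place of its
logarithm $\ell(i)$. This is a misprint, since it would make $\Lambda_0^*(0)$
infinite. The exponent that is proved and used there is the Chernoff information, as
defined above.

\section{Main Results}

\subsection{Cost of the Attacker at Equilibrium}

Our first lemma contains all the game theory needed for the main theorem.

\begin{lemma}\label{lem:cost}
Under (A1)--(A3), every NE $(\sA,\sD)$ of $\mathcal{G}^B(d,n)$ and every
$\varphi\in\Phi_n$ satisfy
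\[
b_n+\int c(q)\,\sA(dq)\;\le\;\he\;\le\;\int e_n(q,\varphi)\,\sA(dq).
\]
\end{lemma}

In particular, the expected cost is at most $\he$. The reason is that the attacker
can play $q^*$ for free, and so never spends more than she earns from missed
detections.

\subsection{Comparison with the Cheapest Attack}

The second lemma does not involve equilibria.

\begin{lemma}\label{lem:compare}
Suppose that (A1)--(A3) hold, and let $\varphi_n\in\Phi_n$ be rules with
$\sup_{q\in Q}\beta_n(q,\varphi_n)\to0$. Fix $\delta>0$. Then, for all large $n$,
\[
e_n(q,\varphi_n)\le e^{n\delta}\,e_n(q^*,\varphi_n)+\tfrac12c(q)
\qquad\text{for every }q\in Q.
\]
\end{lemma}

The first term covers attacks near $q^*$, under which no word is much more likely
than under $q^*$. The second covers all other attacks, whose cost is bounded away
from zero.

\subsection{Error Exponents}

We can now state the main theorem, which is Theorem~4.1 of~\cite{YL}.

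\begin{theorem}\label{thm:main}
Suppose that (A1)--(A4) hold, and for each $n$ let $(\sA,\sD)$ be any NE of
$\mathcal{G}^B(d,n)$. Then
\[
\lim_{n\to\infty}\frac1n\log e_n(\sA,\sD)=-\Lambda_0^*(0).
\]
\end{theorem}

Assumption (A4) says exactly that $S_n$ has positive drift under every attack. By
Chebyshev's inequality, Lemma~\ref{lem:compare} then applies to $\varphi_n^*$. We
integrate its conclusion against $\sA$ and use Lemma~\ref{lem:cost} to absorb the
cost term into the left side.

When (A4) fails, the same argument can be run with a different rule. This addresses
a question left open in~\cite{YL}. Recalling that $c(q^*)=0$, define
\[
E_{<}=\min\Big\{\Lambda_0^*(0),\inf_{q\in Q:\,c(q)<1}D(q\|p)\Big\},\qquad
E_{\le}=\min\Big\{\Lambda_0^*(0),\min_{q\in Q:\,c(q)\le1}D(q\|p)\Big\}.
\]

\begin{theorem}\label{thm:general}
Suppose that (A1)--(A3) hold, and for each $n$ let $(\sA,\sD)$ be any NE of
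$\mathcal{G}^B(d,n)$. Then
\[
-E_{<}\le\liminf_{n\to\infty}\frac1n\log\he
\le\limsup_{n\to\infty}\frac1n\log\he\le-E_{\le}.
\]
\end{theorem}

The two bounds agree whenever each attack of cost $1$ is a limit of cheaper attacks.
This is so if $c<1$ on $Q$. It is also so if $Q$ and $c$ are convex, as one sees by
moving along the segment towards $q^*$.

\begin{remark}
The examples in~\cite{YL} that violate (A4) use Bernoulli distributions with $p=0.5$,
$Q=[0.6,0.9]$, and the costs $3|q-0.9|$, $2|q-0.9|$ and $(q-0.9)^2$. Here
$\Lambda_0^*(0)\approx0.11$, and their simulations with $n\le400$ give rates of about
$0.032$, $0.023$ and $0.011$. By Theorem~\ref{thm:general}, the limiting rate is the
same in all three games, namely $D(0.6\|0.5)\approx0.020$.
\end{remark}

\section{Concluding Remarks}

We obtained the equilibrium error exponent from one deviation by each player and one
pointwise inequality. The proof says little about the equilibrium strategies. By
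Lemma~\ref{lem:cost} and Markov's inequality, the attacker puts mass $O(\he)$ outside
any fixed neighborhood of $q^*$. That this mass is eventually zero under (A4) is a
separate result of~\cite{YL}, which we neither use nor reprove. It remains open what
happens in Theorem~\ref{thm:general} in the boundary case $E_{\le}<E_{<}$.

\begin{thebibliography}{99}
\bibitem{BT} M.~Barni and B.~Tondi. The source identification game: an
information-theoretic perspective. \emph{IEEE Trans. Inf. Forensics Security},
8(3), 2013.

\bibitem{BHLP} F.~G.~S.~L. Brand\~ao, A.~W. Harrow, J.~R. Lee, and Y.~Peres.
Adversarial hypothesis testing and a quantum Stein's lemma for restricted
measurements. arXiv:1308.6702, 2013.

\bibitem{Chernoff} H.~Chernoff. A measure of asymptotic efficiency for tests of a
hypothesis based on the sum of observations. \emph{Ann. Math. Statist.},
23:493--507, 1952.

\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}.
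Wiley, second edition, 2006.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and
Applications}. Springer, second edition, 1998.

\bibitem{Hoeffding} W.~Hoeffding. Asymptotically optimal tests for multinomial
distributions. \emph{Ann. Math. Statist.}, 36:369--401, 1965.

\bibitem{KKV} M.~Kosohorsk\'a, T.~Kroupa, and T.~Votroubek. STON'R converges to
first-order Nash equilibria of multiplayer games. arXiv:2606.09565, 2026.

\bibitem{PLT} J.~Pan, Y.~Li, and V.~Y.~F. Tan. Asymptotic Nash equilibrium for the
$M$-ary sequential adversarial hypothesis testing game. arXiv:2206.09620, 2022.

\bibitem{Schwartz} L.~Schwartz. On Bayes procedures. \emph{Z. Wahrsch. Verw.
Gebiete}, 4:10--26, 1965.

\bibitem{YL} S.~Yasodharan and P.~Loiseau. Nonzero-sum adversarial hypothesis testing
games. In \emph{Advances in Neural Information Processing Systems 32}, 2019. Full
version: arXiv:1909.13031.

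\bibitem{ZZ} R.~Zhang and S.~Zou. A game-theoretic approach to sequential detection
in adversarial environments. In \emph{IEEE International Symposium on Information
Theory}, 2020.
\end{thebibliography}

\appendix

\section{Hypothesis Testing Game: Neyman-Pearson Formulation}\label{app:np}

Fix $\varepsilon\in(0,1)$. In the game $\mathcal{G}^{NP}(\varepsilon,d,n)$
of~\cite{YL}, the defender may use only the rules in
$\Phi_n^\varepsilon=\{\varphi\in\Phi_n:\alpha_n(\varphi)\le\varepsilon\}$, and his
utility is $-\beta_n(q,\varphi)$. The attacker's strategies and utility are unchanged.

\begin{theorem}\label{thm:np}
Suppose that (A1)--(A3) hold, and for each $n$ let $(\sA,\sD)$ be any NE of
$\mathcal{G}^{NP}(\varepsilon,d,n)$. Then
\[
\lim_{n\to\infty}\frac1n\log\beta_n(\sA,\sD)=-D(p\|q^*).
\]
\end{theorem}

Theorem~A.1 of~\cite{YL} reaches this conclusion under (A1)--(A4), and Remark~A.2
there suggests that (A4) is needed in higher dimensions. Theorem~\ref{thm:np} shows
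that it can be dropped for every finite alphabet.

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:cost}}\label{pf:cost}

The second inequality says that the defender does not gain by deviating to
$\varphi$. For the first, the attacker does not gain by deviating to $q^*$, which
costs nothing, so
\[
\beta_n(q^*,\sD)\le\beta_n(\sA,\sD)-\int c(q)\,\sA(dq).
\]
Add $\gamma\alpha_n(\sD)$ to both sides. The right side becomes
$\he-\int c\,d\sA$. The left side becomes $e_n(q^*,\sD)$, which is at least $b_n$ by
the definition of $b_n$. \qed

\subsection{Proof of Lemma~\ref{lem:compare}}

Let $K=\{q\in Q: q(i)\ge e^{\delta}q^*(i)\text{ for some }i\}$. This set is compact
by (A1) and omits $q^*$ by (A2). By (A3), there is $\kappa>0$ with $c\ge\kappa$ on
$K$. Let $n$ be so large that $\sup_{q\in Q}\beta_n(q,\varphi_n)\le\kappa/2$.

If $q\in K$, then $\beta_n(q,\varphi_n)\le c(q)/2$. If $q\in Q\setminus K$, then
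$q(\x)\le e^{n\delta}q^*(\x)$ for every word, so
$\beta_n(q,\varphi_n)\le e^{n\delta}\beta_n(q^*,\varphi_n)$. In both cases,
\[
\beta_n(q,\varphi_n)\le e^{n\delta}\beta_n(q^*,\varphi_n)+\tfrac12c(q).
\]
Adding $\gamma\alpha_n(\varphi_n)\le e^{n\delta}\gamma\alpha_n(\varphi_n)$ gives the
claim. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

The linear function $q\mapsto\E_q[\ell(X_1)]=D(q\|p)-D(q\|q^*)$ is positive on the
compact set $Q$ by (A4). Let $m>0$ be its minimum there. Once
$nm/2\ge\log\gamma$, Chebyshev's inequality gives, for every $q\in Q$,
\[
\beta_n(q,\varphi_n^*)=\PP_q(S_n<\log\gamma)
\le\PP_q\Big(|S_n-\E_qS_n|\ge\frac{nm}2\Big)\le\frac{4M^2}{nm^2}.
\]
So Lemma~\ref{lem:compare} applies to $\varphi_n^*$, for which
$e_n(q^*,\varphi_n^*)=b_n$. Fix $\delta>0$. Using Lemma~\ref{lem:cost},
Lemma~\ref{lem:compare} and Lemma~\ref{lem:cost} again, we get for all large $n$
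\[
b_n\le\he\le\int e_n(q,\varphi_n^*)\,\sA(dq)
\le e^{n\delta}b_n+\frac12\int c(q)\,\sA(dq)
\le e^{n\delta}b_n+\frac12\he .
\]
Hence $b_n\le\he\le2e^{n\delta}b_n$ for all large $n$. Since $\delta$ is arbitrary,
the theorem follows from~\eqref{eq:chernoff}. \qed

\subsection{Classical Estimates}\label{pf:classical}

Everything in this subsection is standard. After the proof of~\eqref{eq:chernoff}, we
record three estimates that are used only for Theorems~\ref{thm:general}
and~\ref{thm:np}.

\paragraph{Proof of~\eqref{eq:chernoff}.}
Write $C=\Lambda_0^*(0)$. Since $p\ne q^*$, the function $\Lambda_0$ is strictly
convex. It vanishes at $0$ and $1$, so it attains its minimum $-C<0$ at some
$\lambda\in(0,1)$. Thus
\begin{equation}\label{eq:tilt}
r(i)=p(i)e^{\lambda\ell(i)+C}=e^{C}p(i)^{1-\lambda}q^*(i)^{\lambda}
\end{equation}
is a distribution with $\E_r[\ell(X_1)]=\Lambda_0'(\lambda)=0$.
By~\eqref{eq:bayes},
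\[
b_n=e^{-nC}\,\E_r\big[\min\{e^{(1-\lambda)S_n},\,\gamma e^{-\lambda S_n}\}\big].
\]
The minimum lies between $\min\{1,\gamma\}e^{-|S_n|}$ and $\max\{1,\gamma\}$. By
Jensen's inequality, $\E_re^{-|S_n|}\ge e^{-\E_r|S_n|}\ge e^{-M\sqrt n}$.
This gives~\eqref{eq:chernoff}. \qed

\paragraph{Empirical distributions.}
Let $T_n$ be the empirical distribution of $X_1,\dots,X_n$ and $\|\cdot\|$ the
Euclidean norm. For every $q\in M_1(\X)$ and all $t,R>0$,
\begin{align}
\PP_q(\|T_n-q\|\ge t)&\le 1/(nt^2),\label{eq:cheb}\\
\PP_q(D(T_n\|q)>R)&\le(n+1)^de^{-nR}.\label{eq:types}
\end{align}
The first bound follows from $\E_q\|T_n-q\|^2\le1/n$. The second is Theorem~11.2.1
in~\cite{CT}.

\paragraph{Converse part of the Chernoff-Stein lemma.}
If $\mu,\nu$ have full support and $f_n:\X^n\to[0,1]$ satisfy
$\liminf_n\E_\mu f_n>0$, then
\begin{equation}\label{eq:stein}
\liminf_{n\to\infty}\frac1n\log\E_\nu f_n\ge-D(\mu\|\nu).
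\end{equation}
Indeed, take $a>D(\mu\|\nu)$ and $A_n=\{\x:\mu(\x)\le e^{na}\nu(\x)\}$. Then
$\E_\nu f_n\ge e^{-na}(\E_\mu f_n-\PP_\mu(A_n^c))$, and $\PP_\mu(A_n^c)\to0$ by the
law of large numbers.

\subsection{Proof of Theorem~\ref{thm:general}}

We begin with the upper bound. We have $E_{\le}>0$ by (A1). Fix $0<R<R'<E_{\le}$ and
$\delta>0$, and let $\psi_n=\mathbf 1\{D(T_n\|p)>R\}$. With $\lambda$, $r$ and $C$ as
in~\eqref{eq:tilt}, every $\mu\in M_1(\X)$ satisfies
\[
(1-\lambda)D(\mu\|p)+\lambda D(\mu\|q^*)=D(\mu\|r)+C>R.
\]
So $D(T_n\|p)\le R$ forces $D(T_n\|q^*)>R$, and~\eqref{eq:types} gives
\[
e_n(q^*,\psi_n)\le a_n:=(1+\gamma)(n+1)^de^{-nR}.
\]

Cover $Q$ by the compact sets $Q'=\{q\in Q:D(q\|p)\ge R'\}$ and
$Q''=\{q\in Q:D(q\|p)\le R'\}$. Since $R'<E_{\le}$, we have $c>1$ on $Q''$. Hence
there is $\theta\in[\frac12,1)$ with $\beta_n(q,\psi_n)\le1\le\theta c(q)$ on $Q''$
for all $n$. The set $Q'$ contains $q^*$, and it is at positive distance from the
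compact set $\{\mu:D(\mu\|p)\le R\}$. By~\eqref{eq:cheb},
$\sup_{q\in Q'}\beta_n(q,\psi_n)\to0$, so Lemma~\ref{lem:compare} applies with $Q'$
in place of $Q$. Combining the two cases, for all large $n$,
\[
e_n(q,\psi_n)\le e^{n\delta}a_n+\theta c(q)\qquad\text{for every }q\in Q.
\]
Lemma~\ref{lem:cost} now gives $(1-\theta)\he\le e^{n\delta}a_n$, so
$\limsup_n\frac1n\log\he\le\delta-R$. Let $\delta\downarrow0$ and
$R\uparrow E_{\le}$. This proves the upper bound, and in particular $\he\to0$.

For the lower bound, Lemma~\ref{lem:cost} and~\eqref{eq:chernoff} give
$\liminf_n\frac1n\log\he\ge-C$. Next, fix $q\in Q$ with $c(q)<1$, and let
$f_n=\int\varphi\,\sD(d\varphi)$. The attacker does not gain by deviating to $q$, so
\[
1-\E_qf_n-c(q)\le u_n^A(\sA,\sD)\le\he\to0 .
\]
Thus $\liminf_n\E_qf_n\ge1-c(q)>0$. Since $\he\ge\gamma\,\E_pf_n$,
\eqref{eq:stein} gives $\liminf_n\frac1n\log\he\ge-D(q\|p)$. Taking the supremum over
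such $q$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:np}}

Put $\hat\beta_n=\beta_n(\sA,\sD)$ and
$b_n^\varepsilon=\min_{\varphi\in\Phi_n^\varepsilon}\beta_n(q^*,\varphi)$. The proofs
of Lemmas~\ref{lem:cost} and~\ref{lem:compare} remain valid word for word with
$\gamma$, $\Phi_n$, $b_n$ replaced by $0$, $\Phi_n^\varepsilon$, $b_n^\varepsilon$.
We use the lemmas in this form.

For the lower bound, $\hat\beta_n\ge b_n^\varepsilon$ by Lemma~\ref{lem:cost}. Let
$\varphi_n$ attain $b_n^\varepsilon$. Since $\E_p[1-\varphi_n]\ge1-\varepsilon$,
we may apply~\eqref{eq:stein} with $\mu=p$, $\nu=q^*$ and $f_n=1-\varphi_n$. This
gives $\liminf_n\frac1n\log\hat\beta_n\ge-D(p\|q^*)$.

For the upper bound, let $\psi_n=\mathbf 1\{\|T_n-p\|\ge(n\varepsilon)^{-1/2}\}$.
By~\eqref{eq:cheb}, $\psi_n\in\Phi_n^\varepsilon$. As $p$ is at positive distance
from $Q$, \eqref{eq:cheb} also gives $\sup_{q\in Q}\beta_n(q,\psi_n)\to0$. For
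$\delta>0$ and all large $n$, the two lemmas therefore yield
\[
\hat\beta_n\le2e^{n\delta}\beta_n(q^*,\psi_n)
=2e^{n\delta}\,\E_p\big[e^{S_n}(1-\psi_n)\big].
\]
When $\psi_n=0$, the Cauchy-Schwarz inequality gives
\[
S_n=n\sum_iT_n(i)\ell(i)\le-nD(p\|q^*)+\|\ell\|\sqrt{n/\varepsilon}.
\]
Hence $\limsup_n\frac1n\log\hat\beta_n\le\delta-D(p\|q^*)$, and we let
$\delta\downarrow0$. \qed

\end{document}
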